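\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Long $\C^n$'s with prescribed functions]{Long $\C^n$'s with prescribed\\ functions and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long $\C^n$ is an increasing union of open copies of $\C^n$. Let $G$ be any group of automorphisms of $\C^m$ generated by flows. It is shown that for every $n\geq m+3$ there is a long $\C^n$ whose holomorphic functions, meromorphic functions, and hypersurfaces are precisely the $G$-invariant ones on $\C^m$. It is also shown that for every $n\geq 3$ there is a long $\C^n$ that carries no nonzero closed positive $(1,1)$-current. These results address three problems of Boc Thaler and Forstneri\v c. Both rest on the construction of Fatou--Bieberbach domains in $\C^3$ that are not rationally convex.
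\end{abstract}

\maketitle

\section{Introduction}

This paper grew out of a theorem of Luka Boc Thaler and Franc Forstneri\v c \cite[Theorem~1.1]{BTF}: for each $n\geq 2$ there is a long $\C^n$ on which all holomorphic functions, and all plurisubharmonic functions, are constant. Here a long $\C^n$ is a complex manifold exhausted by an increasing sequence of open sets biholomorphic to $\C^n$. (The first long $\C^n$ different from $\C^n$ was found by Erlend Wold \cite{Wold2010}, using his non-Runge Fatou--Bieberbach domains \cite{Wold2008}. Increasing unions of Stein manifolds that are not Stein go back to John Erik Forn\ae ss \cite{Fornaess}, whose construction uses an example of John Wermer \cite{Wermer1959}.) Boc Thaler and Forstneri\v c asked how far the algebra of holomorphic functions of a long $\C^n$ can be prescribed, whether there is a long $\C^n$ with no nonconstant meromorphic functions, and what can be said about the existence of subvarieties. These are problems (B), (D), and (E) in the introduction to \cite{BTF}. The algebras they obtain are those of the entire functions on some $\C^p$. As for meromorphic functions, they point out that the embeddings they use take polynomially convex sets to rationally convex sets, and that this gives rise to nonconstant meromorphic functions on their manifolds.

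Our first goal is to show that functions and hypersurfaces can be prescribed simultaneously, and with a great deal of freedom. Given any group $G$ of automorphisms of $\C^m$ generated by flows, and given $n\geq m+3$, we will construct a long $\C^n$ whose holomorphic functions, meromorphic functions, and hypersurfaces correspond exactly to the $G$-invariant ones on $\C^m$ (Theorem~\ref{prescribed}). It follows that a long $\C^n$ can have any given finite number of irreducible hypersurfaces (Corollary~\ref{count}), and that its meromorphic functions can form a field of rational functions (Corollary~\ref{rational-field}). Its algebra of holomorphic functions can be that of a singular Stein space, or that of a Stein manifold that is not contractible (Corollaries~\ref{reductive} and~\ref{quadric}). The case $m=0$ answers problem (D) affirmatively for every $n\geq 3$.

Hypersurfaces, plurisubharmonic functions, and K\"ahler forms all give closed positive $(1,1)$-currents, so it is natural to ask whether a long $\C^n$ must carry at least one such current. We will show that for $n\geq 3$ it need not (Theorem~\ref{no-currents}). In these dimensions this contains the theorem of Boc Thaler and Forstneri\v c quoted above. The proof requires an estimate that is uniform over all closed positive currents (Proposition~\ref{mass}).

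Our construction resembles a device used by Alexander Izzo \cite[Section~3]{Izzo}, building on Wermer \cite{Wermer1955}, to produce two polynomially convex sets whose union is not rationally convex. A space is embedded by means of a function and its difference quotients. On each of two pieces the parameter can be recovered by a division, but on the union it cannot, and the argument principle puts a Riemann surface in the rational hull. We will embed all of $\C^2$ by maps of a similar form. The simplest instance is the map $(x,y)\mapsto (x,\,xy,\,y(xy-1))$, from which $y$ is recovered by dividing either by $x$ or by $xy-1$. The image lies in a smooth affine surface of the kind studied by Danielewski and by Fieseler \cite{Fieseler}. A theorem of Forstneri\v c and Wold \cite{FW} then allows us to thicken the embedding to an injective entire map of $\C^3$ whose image is not rationally convex (Corollary~\ref{FB}).

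Two things remain open. Theorem~\ref{prescribed} gives a large class of algebras that occur in problem (B), but it does not characterize them. Also, our method does not apply to a long $\C^2$, because the surfaces we use cannot be embedded in $\C^2$.

Section~\ref{prelim} fixes notation and records the known results that we use. The Fatou--Bieberbach domains are constructed in Section~\ref{domains}. Functions and hypersurfaces are prescribed in Section~\ref{functions}, and currents are treated in Section~\ref{currents}. The last two sections are independent of each other.

\section{Preliminaries}\label{prelim}

We write $\cO(X)$ and $\cM(X)$ for the holomorphic and the meromorphic functions on a complex manifold $X$. The unit circle is denoted by $\T$, the open ball with center $q$ and radius $s$ by $B(q,s)$, and Lebesgue measure by $\lambda$. A \emph{loop} is a continuous map defined on $\T$. A loop \emph{bounds an analytic disc} if it extends to a holomorphic map on a neighborhood of the closed unit disc. The \emph{rational hull} of a compact set $K\subset\C^n$ is the set of points $p$ such that every polynomial vanishing at $p$ has a zero on $K$. A \emph{Fatou--Bieberbach domain} is a proper subdomain of $\C^n$ biholomorphic to $\C^n$.

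Every sequence of injective holomorphic maps $\varphi_k:\C^n\to\C^n$, $k=1,2,\ldots$, determines a long $\C^n$. One takes copies $X_1,X_2,\ldots$ of $\C^n$, identifies $X_k$ with an open subset of $X_{k+1}$ by means of $\varphi_k$, and sets $X=\bigcup X_k$. For $k\leq \ell$ the inclusion of $X_k$ in $X_\ell$ is given in coordinates by
$$\varphi_{k,\ell}=\varphi_{\ell-1}\circ\cdots\circ\varphi_k,$$
where $\varphi_{k,k}$ is the identity.

By a \emph{hypersurface} we mean a closed analytic subset of pure codimension one, possibly empty. Each hypersurface $H$ in $\C^n$ has a \emph{minimal defining function}, that is, an entire function that generates the ideal of $H$ at every point. Any two such functions differ by a factor $e^g$ with $g$ entire.

A holomorphic vector field $\xi$ is \emph{complete} if its flow $\exp(\tau\xi)$ is defined for all $\tau\in\C$.

\begin{lemma}\label{tangent}
Let $\xi$ be a complete holomorphic vector field on $\C^n$, and let $f$ be a minimal defining function for a hypersurface $H$. If $\xi f=0$ on $H$, then the flow of $\xi$ preserves $H$.
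\end{lemma}

\begin{proof}
We have $\xi f=gf$ with $g$ entire. Thus along each orbit $f$ satisfies a homogeneous linear differential equation of first order, and so it vanishes identically if it vanishes at one point.
\end{proof}

The following is a special case of the theorem of Forstneri\v c and Wold on Runge tubes.

\begin{theorem}[{\cite[Theorem~1.1]{FW}}]\label{tube}
Let $Y$ be a closed complex submanifold of $\C^N$ with $0<\dim Y<N$. Then the total space of the normal bundle of $Y$ admits an injective holomorphic map into $\C^N$.
\end{theorem}

For positive currents we refer to \cite[Chapter~III]{Demailly}. Let $T=\frac i2\sum T_{jk}\,dz_j\wedge d\bar z_k$ be a closed positive $(1,1)$-current on an open subset of $\C^n$. Its trace measure $\sum T_{jj}$ will be denoted by $\|T\|$. When $T$ is smooth we write $\tr T$ for the density of this measure and set $T(v)=\sum T_{jk}v_j\bar v_k$. Then $g^*T=T(g')\,d\lambda$ for every holomorphic curve $g$.

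We will use two standard facts. First, let $F$ be a biholomorphic map and $E$ a Borel set, and suppose that $\|dF\|\leq As$ and $\|(dF)^{-1}\|\leq A/s$ on $E$. Then
\begin{equation}\label{change}
\|F^*T\|(E)\leq A^{2n+2}\,s^{2-2n}\,\|T\|(F(E)).
\end{equation}
This is the change of variables formula. Second, by Lelong's monotonicity theorem,
\begin{equation}\label{Lelong}
s^{2-2n}\,\|T\|(B(q,s))\quad\text{is a nondecreasing function of $s$.}
\end{equation}

\section{Nonrationally convex Fatou--Bieberbach domains}\label{domains}

In this section we show that a shear with poles becomes entire after composition with a suitable injective entire map. Points of $\C^r$ are written as $(x,y,t)$ with $x,y\in\C$ and $t\in\C^{r-2}$.

\begin{theorem}\label{two-maps}
Let $r\geq 3$, and let $R$ be a rational function of one variable whose poles in $\C$ are simple. Then there exist injective holomorphic maps $\psi,\psi':\C^r\to\C^r$ such that
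$$\psi'(x,y,t)=\psi\bigl(x,\,y+R(x),\,t\bigr)$$
whenever $x$ is not a pole of $R$.
\end{theorem}

Let $\sigma$ denote the loop in $\C^r$ given by
$$\sigma(\zeta)=(\zeta,\zeta^{-1},0).$$

\begin{corollary}\label{FB}
For each $r\geq 3$ there is an injective holomorphic map $\psi:\C^r\to\C^r$ such that $\psi\circ\sigma$ bounds an analytic disc that is not contained in $\psi(\C^r)$. The Fatou--Bieberbach domain $\psi(\C^r)$ contains a compact set whose rational hull is not contained in $\psi(\C^r)$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{two-maps}]
Write $R=Q/P$, where $P$ and $Q$ are polynomials without common zeros and the zeros of $P$ are simple. Set
$$Y=\bigl\{(x,u,v)\in\C^3: P(x)\,v-u\bigl(u-Q(x)\bigr)=0\bigr\}.$$
The derivatives of the defining function with respect to $v$ and $u$ are $P(x)$ and $Q(x)-2u$. At a point of $Y$ with $P(x)=0$ we have $u=0$ or $u=Q(x)$, and hence $Q(x)-2u=\pm Q(x)\neq 0$. Thus $Y$ is a closed submanifold of $\C^3$ with trivial normal bundle. Theorem~\ref{tube} gives an injective holomorphic map $\Theta:Y\times\C\to\C^3$. Let $\Theta_r:Y\times\C^{r-2}\to\C^r$ be the product of $\Theta$ with the identity map of $\C^{r-3}$.

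Abbreviating $P(x)$ and $Q(x)$ to $P$ and $Q$, define $\iota,\iota':\C^2\to Y$ by
$$\iota(x,y)=\bigl(x,\,Py,\,y(Py-Q)\bigr),\qquad
\iota'(x,y)=\bigl(x,\,Py+Q,\,y(Py+Q)\bigr).$$
Each of these maps is injective, since $y$ is determined by the second component where $P\neq0$ and by the third component where $P=0$. Where $P\neq 0$, substitution shows that $\iota(x,y+Q/P)=\iota'(x,y)$. Hence the maps
$$\psi(x,y,t)=\Theta_r\bigl(\iota(x,y),t\bigr),\qquad \psi'(x,y,t)=\Theta_r\bigl(\iota'(x,y),t\bigr)$$
are as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{FB}]
Carry out the preceding construction with $P(x)=x$ and $Q(x)=1$. Then $\psi(\sigma(\zeta))=\psi'(\zeta,0,0)$, and the right side is an entire function of $\zeta$. We have $\iota'(0,0)=(0,1,0)$, whereas $\iota(0,y)=(0,0,-y)$. Therefore, the center $\psi'(0,0,0)$ of the disc does not lie in $\psi(\C^r)$.

Let $K$ be the image under $\psi$ of the closed ball of radius $2$ about the origin. A polynomial without zeros on $K$ has a continuous logarithm on $K$, and hence along $\psi\circ\sigma$. By the argument principle it has no zeros on the disc. Thus the disc lies in the rational hull of $K$.
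\end{proof}

The surface $Y$ in the last proof is a smooth affine quadric. It contains a $2$-sphere with self-intersection number $-2$, so it does not embed in $\C^2$. This is the reason for the restriction $r\geq 3$.

\section{Prescribed functions and hypersurfaces}\label{functions}

We say that a group $G$ of holomorphic automorphisms of $\C^m$ is \emph{generated by flows} if there is a family $\cF$ of complete holomorphic vector fields on $\C^m$ such that $G$ is generated by the maps $\exp(\tau V)$ with $\tau\in\C$ and $V\in\cF$. Every holomorphic action of a connected complex Lie group gives such a group, but $G$ need not be finite dimensional. We will first state the theorem and some consequences. We will then show how to attach an analytic disc along a single loop, and the theorem will follow by attaching countably many discs.

\begin{theorem}\label{prescribed}
Let $G$ be a group of automorphisms of $\C^m$, $m\geq0$, that is generated by flows. Let $n=m+r$ with $r\geq 3$. Then there exists a long $\C^n$, $X=\bigcup X_k$, with the following properties, where points of $X_1=\C^m\times\C^r$ are written as $(z,w)$.
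\begin{enumerate}
\item[(i)] The map $H\mapsto H\cap X_1$ is a bijection from the hypersurfaces of $X$ onto the sets $H_1\times\C^r$ with $H_1$ a $G$-invariant hypersurface of $\C^m$.
\item[(ii)] Restriction to $X_1$ is an isomorphism of $\cM(X)$ onto the field $\cM(\C^m)^G$ of $G$-invariant meromorphic functions of $z$.
\item[(iii)] Restriction to $X_1$ is an isomorphism of $\cO(X)$ onto the algebra $\cO(\C^m)^G$ of $G$-invariant entire functions of $z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{count}
For every $m\geq 0$ and $n\geq m+3$ there is a long $\C^n$ that has no nonconstant meromorphic functions and contains exactly $m$ irreducible hypersurfaces.
\end{corollary}

\begin{proof}
Let $G$ be the group of invertible diagonal matrices. It has a dense open orbit, whose complement is the union of the $m$ coordinate hyperplanes.
\end{proof}

\begin{corollary}\label{rational-field}
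For every $d\geq 1$ and $n\geq d+4$ there is a long $\C^n$ that has no nonconstant holomorphic functions and whose field of meromorphic functions is isomorphic to the field $\C(t_1,\ldots,t_d)$ of rational functions.
\end{corollary}

\begin{proof}
Let $G=\C^*$ act on $\C^{d+1}$ by scalar multiplication. The invariant meromorphic functions are the meromorphic functions on $d$-dimensional projective space, and these are rational.
\end{proof}

For a reductive group $G\subset GL_m(\C)$, the invariant entire functions are the holomorphic functions on the affine quotient $\C^m/\!/G$ (see \cite{Snow}). Thus we obtain the following.

\begin{corollary}\label{reductive}
If $G\subset GL_m(\C)$ is a connected reductive group and $n\geq m+3$, then there is a long $\C^n$ whose algebra of holomorphic functions is isomorphic to $\cO(\C^m/\!/G)$.
\end{corollary}

For instance, the action of $\C^*$ on $\C^4$ with weights $1,1,-1,-1$ gives the algebra of holomorphic functions on the singular cone $\{ad=bc\}\subset\C^4$. An action due to J\"org Winkelmann \cite{Winkelmann} gives a smooth example.

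\begin{corollary}\label{quadric}
For every $n\geq 8$ there is a long $\C^n$ whose algebra of holomorphic functions is isomorphic to that of the smooth affine quadric of dimension four. This quadric is homotopy equivalent to the $4$-sphere.
\end{corollary}

\begin{proof}
On $\C^5$ set $\delta=z_1z_4-z_2z_3$, and let $G$ be the flow of
$$V=z_1\frac{\partial}{\partial z_2}+z_3\frac{\partial}{\partial z_4}+(1+\delta)\frac{\partial}{\partial z_5}.$$
The coefficients of $V$ are annihilated by $V$, so $V$ is complete. The functions $z_1$, $z_3$, $\delta$, $p=z_1z_5-z_2(1+\delta)$, and $q=z_3z_5-z_4(1+\delta)$ are invariant. They map $\C^5$ into the smooth quadric $S=\{z_3p-z_1q=\delta(1+\delta)\}$. Over $S\cap\{z_1\neq0\}$ this map has a holomorphic section, on which $z_2=0$, and each fiber is a single orbit. The same holds over $S\cap\{z_3\neq 0\}$, with $z_4$ in place of $z_2$. Hence every invariant entire function comes from a holomorphic function on $S\setminus\{z_1=z_3=0\}$. The deleted set has codimension two, so this function extends to $S$. Thus $\cO(\C^5)^G\cong\cO(S)$.
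\end{proof}

We begin the proof of Theorem~\ref{prescribed} with a lemma on loops. Results of this type are well known from the work of Forstneri\v c and Rosay \cite{FR}. The case we need has a short direct proof.

\begin{lemma}\label{straighten}
Let $r\geq 3$. Every loop in $\C^r$ is a uniform limit of loops of the form $\Psi\circ\sigma$ with $\Psi$ a holomorphic automorphism of $\C^r$.
\end{lemma}

\begin{proof}
Let $\Lambda=\C[\zeta,\zeta^{-1}]$. Since $\Lambda$ is dense in $C(\T)$, we may assume that the components $c_1,\ldots,c_r$ of the loop belong to $\Lambda$, and that $c_3$ has a pole both at $0$ and at $\infty$.

We first show that after a small perturbation the algebra $\C[c_1,c_3]$ is dense in $C(\T)$. Because of the two poles, $\zeta$ and $\zeta^{-1}$ are integral over $\C[c_3]$, so $\Lambda$ is a finitely generated $\C[c_3]$-module. By the primitive element theorem, $c_3$ and $c_1+\eta\zeta$ generate the field $\C(\zeta)$ for all but finitely many $\eta\in\C$. Replace $c_1$ by such a function with $\eta$ small. Then $\Lambda$ is a finitely generated module over $\C[c_1,c_3]$, and the two rings have the same field of fractions. Clearing denominators gives a nonzero $d\in\Lambda$ such that $d\Lambda\subset\C[c_1,c_3]$. Replacing $\zeta$ by $\rho\zeta$ in $c_1$, $c_3$, and $d$, for a suitable $\rho$ near $1$, we can arrange that $d$ has no zeros on $\T$. Then $d\Lambda$, and hence $\C[c_1,c_3]$, is dense in $C(\T)$.

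Now we apply three shears to $\sigma$. Adding polynomials in the first two coordinates to the remaining coordinates takes $\sigma$ to $(\zeta,\zeta^{-1},c_3,\ldots,c_r)$. If $M\geq1$ is the order of the pole of $c_3$ at $\infty$, then $\zeta^{1-M}c_3$ is a nonzero multiple of $\zeta$ plus a polynomial in $\zeta^{-1}$. Hence $\C[\zeta^{-1},c_3]=\Lambda$, and a shear in the first coordinate takes the loop to $(c_1,\zeta^{-1},c_3,\ldots,c_r)$. Finally, since $\C[c_1,c_3]$ is dense, a shear in the second coordinate makes the second component as close to $c_2$ as we please.
\end{proof}

For the rest of the section, fix $G$ and a family $\cF$ whose flows generate it. Choose a countable subfamily $\cV$ that is dense in $\cF$ for the topology of locally uniform convergence. By a \emph{word} we mean a map $e:\C^N\to G$, $N\geq0$, of the form
$$e(a)=\exp(a_NV_N)\circ\cdots\circ\exp(a_1V_1),\qquad V_1,\ldots,V_N\in\cV.$$
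Note that $e(a)z$ is holomorphic in $(a,z)$. A self-map of $\C^m\times\C^r$ will be called \emph{admissible} if it has the form
$$(z,w)\mapsto\bigl(e(h(w))z,\ \psi(w)\bigr),$$
where $e$ is a word, $h:\C^r\to\C^N$ is entire, and $\psi:\C^r\to\C^r$ is injective and holomorphic. A loop will be called \emph{vertical} if it has the form
$$\zeta\mapsto\bigl(e(a(\zeta))z_0,\ c(\zeta)\bigr),$$
where $e$ is a word, $z_0\in\C^m$, and $a$ and $c$ are loops in $\C^N$ and $\C^r$.

Admissible maps are injective and holomorphic, they are closed under composition, and they take vertical loops to vertical loops. If $\psi$ is an automorphism, then the admissible map is an automorphism. Its inverse is also admissible, as one sees by reversing the word.

\begin{lemma}\label{attach}
Given a vertical loop $\gamma$ and $\vep>0$, there exist a loop $\tilde\gamma$ with $\|\tilde\gamma-\gamma\|_\infty<\vep$ and an admissible map $\varphi$ such that $\varphi\circ\tilde\gamma$ bounds an analytic disc.
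\end{lemma}

\begin{proof}
Write $\gamma=(e(a)z_0,c)$. By Lemma~\ref{straighten} there is an automorphism $\Psi$ of $\C^r$ with $\Psi\circ\sigma$ close to $c$. Since $\zeta$ and $\zeta^{-1}$ are components of $\sigma$, there is a polynomial map $h:\C^r\to\C^N$ with $h\circ\sigma$ close to $a$. Set
$$A(z,w)=\bigl(e(h(w))z,\Psi(w)\bigr),\qquad \tilde\gamma(\zeta)=A\bigl(z_0,\sigma(\zeta)\bigr).$$
If the approximations are close enough, then $\|\tilde\gamma-\gamma\|_\infty<\vep$. With $\psi$ as in Corollary~\ref{FB}, let $\varphi=({\rm id}\times\psi)\circ A^{-1}$. Then $\varphi$ is admissible, and $\varphi\circ\tilde\gamma=(z_0,\psi\circ\sigma)$ bounds an analytic disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prescribed}]
Let $\Xi$ be the countable set of complete vector fields on $\C^m\times\C^r$ consisting of $\partial/\partial w_1,\ldots,\partial/\partial w_r$ and the members of $\cV$. Let $\Gamma$ be the countable set of loops
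$$\gamma(\zeta)=\exp(\rho\bar\zeta\,\xi)\,p,$$
where $\xi\in\Xi$, the number $\rho$ is positive and rational, and $p$ lies in a fixed countable dense subset of $\C^n$. All these loops are vertical. Arrange the triples $(k,\gamma,i)$, with $k$ and $i$ positive integers and $\gamma\in\Gamma$, in a sequence whose $\ell$th term has $k\leq\ell$.

We choose admissible maps $\varphi_1,\varphi_2,\ldots$ inductively. Suppose that $\varphi_1,\ldots,\varphi_{\ell-1}$ have been chosen, and let $(k,\gamma,i)$ be the $\ell$th triple. The loop $\varphi_{k,\ell}\circ\gamma$ is vertical. Because $\varphi_{k,\ell}$ is a homeomorphism onto an open set, every loop sufficiently close to $\varphi_{k,\ell}\circ\gamma$ has the form $\varphi_{k,\ell}\circ\tilde\gamma$ with $\|\tilde\gamma-\gamma\|_\infty<1/i$. Hence Lemma~\ref{attach} gives such a loop $\tilde\gamma$ and an admissible map $\varphi_\ell$ for which $\varphi_{k,\ell+1}\circ\tilde\gamma$ bounds an analytic disc.

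Let $X$ be the long $\C^n$ determined by these maps. By construction it has the following property.
\begin{itemize}
\item[($*$)] For every $k$, each loop of $\Gamma$, regarded as a loop in $X_k$, is a uniform limit of loops in $X_k$ each of which bounds an analytic disc in some $X_\ell$, $\ell>k$.
\end{itemize}

Let $H$ be a hypersurface of $X$, and for each $k$ let $f_k$ be a minimal defining function for $H\cap X_k$. We claim that $\xi f_k=0$ on $H\cap X_k$ for every $\xi\in\Xi$. Suppose that $f_k(p_0)=0$ and $(\xi f_k)(p_0)\neq0$. Then the function $\tau\mapsto f_k(\exp(\tau\xi)p_0)$ has a simple zero at $\tau=0$. Thus for a small rational $\rho>0$, the function $f_k$ has no zeros on the loop $\exp(\rho\bar\zeta\,\xi)p_0$ and has winding number $-1$ along it. The same is then true for all nearby loops. By ($*$), one of these nearby loops bounds an analytic disc in some $X_\ell$. On $X_k$ we have $f_\ell=e^gf_k$ with $g$ holomorphic. Hence $f_\ell$ has winding number $-1$ along the boundary of the disc, contrary to the argument principle. This proves the claim.

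By the density of $\cV$, we also have $Vf_k=0$ on $H\cap X_k$ for every $V\in\cF$. Lemma~\ref{tangent} now shows that
\begin{equation}\label{product}
H\cap X_k=H_k\times\C^r
\end{equation}
with $H_k$ a $G$-invariant hypersurface of $\C^m$. If $E$ is any $G$-invariant subset of $\C^m$, then $\varphi_k^{-1}(E\times\C^r)=E\times\C^r$, because $\varphi_k$ is admissible. It follows that $H_k=H_{k+1}$ for all $k$, so $H$ is determined by $H_1$. It follows also that for each $G$-invariant hypersurface $H_1$, the sets $H_1\times\C^r\subset X_k$ fit together to form a hypersurface of $X$. This proves (i).

Next let $F$ be a nonconstant meromorphic function on $X$, and let $F_k$ be its restriction to $X_k$. Let $p\in X_k$ be a point where $F$ is holomorphic. The support of the zero divisor of $F-F(p)$ is a hypersurface of $X$ through $p$, so it has the form \eqref{product}. Therefore, the derivatives of $F_k$ at $p$ along the fields $\partial/\partial w_j$ and along the fields in $\cF$ vanish. Since the points $p$ in question are dense, $F_k$ is a $G$-invariant meromorphic function of $z$ alone. Conversely, a $G$-invariant meromorphic function of $z$ is unchanged by composition with an admissible map. Placing it on each $X_k$ therefore defines a meromorphic function on $X$, which is holomorphic if the given function is. Finally, restriction to $X_1$ is injective since $X$ is connected. This proves (ii) and (iii).
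\end{proof}

The form of the maps $\varphi_k$ shows that $X$ is a holomorphic fiber bundle with fiber $\C^m$ over a long $\C^r$. When $G$ is linear, it is a vector bundle.

\section{Long $\C^n$'s without positive currents}\label{currents}

\begin{theorem}\label{no-currents}
For every $n\geq3$ there exists a long $\C^n$ on which the only closed positive $(1,1)$-current is zero.
\end{theorem}

\begin{corollary}
For every $n\geq 3$ there exists a long $\C^n$ that contains no nonempty hypersurface, has no nonconstant meromorphic or plurisubharmonic function, and admits no nonconstant holomorphic map to a K\"ahler manifold.
\end{corollary}

\begin{proof}
Take the manifold of Theorem~\ref{no-currents}. Integration over a hypersurface is a closed positive current, and a nonconstant meromorphic function has a nonempty level hypersurface. If $u$ is plurisubharmonic, then so is $e^u$. Both functions must then be pluriharmonic, which forces $du=0$. Finally, the pullback of a K\"ahler form by a holomorphic map $f$ is closed and positive, and it vanishes only where $df=0$.
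\end{proof}

A winding number along a loop is stable under small perturbations of the loop, but the corresponding quantity for a singular current is not. We will therefore replace Lemma~\ref{attach} by the following estimate.

\begin{proposition}\label{mass}
Let $n\geq3$. Let $L\subset\C^n$ be compact, let $U\subset\C^n$ be an open set that is not contained in the convex hull of $L$, and let $\vep>0$. Then there is an injective holomorphic map $\varphi:\C^n\to\C^n$ such that
$$\|\varphi^*T\|(L)\leq\vep\,\|\varphi^*T\|(U)$$
for every closed positive $(1,1)$-current $T$ on $\C^n$.
\end{proposition}

The proof uses two lemmas. Points of $\C^n$ are now written as $(x,x')$ with $x\in\C$ and $x'\in\C^{n-1}$, and the first coordinate of $x'$ is called $y$. Let $e_1,\ldots,e_{n-1}$ be the standard basis of $\C^{n-1}$. Set
$$B=B(0,1),\qquad b_j=20j,\qquad p_j=(0,b_je_1),\qquad B_j=\overline{B(p_j,7)}$$
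for $j=1,2,\ldots$. The letter $C$ denotes positive constants that depend only on $n$.

\begin{lemma}\label{compare}
Let $n\geq 3$. For every positive integer $M$ there is an injective holomorphic map $\psi:\C^n\to\C^n$ such that
$$\|\psi^*T\|(B)\leq C\,\|\psi^*T\|(B_j),\qquad j=1,\ldots,M,$$
for every closed positive $(1,1)$-current $T$ on $\C^n$. The constant $C$ is independent of $M$.
\end{lemma}

\begin{proof}
Choose radii $1<s_1<\cdots<s_M<2$ and disjoint closed annuli $A_j\subset\{1<|x|<2\}$, centered at the origin, such that the circle $\{|x|=s_j\}$ lies in the interior of $A_j$. Let $\chi_j$ be a smooth function that is supported in the interior of $A_j$ and equals $1$ near this circle. Consider the function that equals $0$ near the closed unit disc and equals $b_j$ near $A_j$ for each $j$. Riemann sums for its Cauchy integral approximate it, together with its derivative, on the union of these sets. Thus there is a rational function $R$, with simple poles lying off these sets, such that
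\begin{equation}\label{inner}
|R|\leq1\quad\text{and}\quad |R'|\leq1\quad\text{on }\{|x|\leq1\},
\end{equation}
and such that the smooth functions $R_j=b_j+\chi_j\cdot(R-b_j)$ satisfy
\begin{equation}\label{outer}
|R_j-b_j|\leq1\quad\text{and}\quad \|dR_j\|\leq1\quad\text{on }\C.
\end{equation}
Note that $R_j=R$ near the circle $\{|x|=s_j\}$. Let $\psi$ and $\psi'$ be the maps associated with $R$ by Theorem~\ref{two-maps}.

Since $B$ is open and $B_j$ is compact, the desired inequality is preserved under weak limits. By convolving $T$ with an approximate identity, we may therefore assume that $T$ is smooth. Set $S=\psi^*T$.

Fix $j$, and fix $v\in\{0,e_1,\ldots,e_{n-1}\}$. For $a\in\C^{n-1}$ define
\begin{align*}
g_a(x)&=(x,\ a+xv),\\
\tilde g_a(x)&=(x,\ a+xv+R(x)e_1),\\
\hat g_a(x)&=(x,\ a+xv+R_j(x)e_1).
\end{align*}
The curve $\psi'\circ g_a$ is entire, and it agrees with $\psi\circ\tilde g_a$ off the poles of $R$. In particular, it agrees with the smooth map $\psi\circ\hat g_a$ near the circle $\{|x|=s_j\}$. The form $T$ is positive, and it is exact on $\C^n$. Hence positivity and Stokes' theorem give
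$$\int_{|x|<1}\tilde g_a^{\,*}S\ \leq\ \int_{|x|<s_j}(\psi'\circ g_a)^*T\ =\ \int_{|x|<s_j}\hat g_a^{\,*}S .$$
The coefficients of $S$ are bounded by its trace, and the derivative of $\hat g_a$ is bounded by \eqref{outer}. Consequently,
$$\int_{|x|<1}S_{\tilde g_a(x)}\bigl(1,\ v+R'(x)e_1\bigr)\,d\lambda(x)\ \leq\ C\int_{|x|<2}(\tr S)\bigl(\hat g_a(x)\bigr)\,d\lambda(x).$$

Integrate this inequality over $\{|a|<3\}$. The maps $(x,a)\mapsto\tilde g_a(x)$ and $(x,a)\mapsto\hat g_a(x)$ are injective and preserve Lebesgue measure. By \eqref{inner}, the image of $\{|x|<1,\ |a|<3\}$ under the first contains $B$. By \eqref{outer}, the image of $\{|x|<2,\ |a|<3\}$ under the second lies in $B_j$. Therefore,
$$\int_B S\bigl(1,\ v+R'(x)e_1\bigr)\,d\lambda\ \leq\ C\,\|S\|(B_j).$$
As $v$ takes its $n$ values, the vectors $(1,v+R'(x)e_1)$ form a basis of $\C^n$. By \eqref{inner}, each standard basis vector is a linear combination of them with coefficients of modulus at most $2$. Since $S$ is positive, it follows that
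$$\tr S\leq C\sum_v S\bigl(1,\ v+R'(x)e_1\bigr)\quad\text{on }B.$$
Summing the preceding estimate over $v$ completes the proof.
\end{proof}

The second lemma is a standard application of shears.

\begin{lemma}\label{move}
Let $L$ be a compact subset of $B\cap\{\Re x<0\}$. Let $q_1,\ldots,q_M$ be points of $\{\Re x>0\}$ with distinct first coordinates. For every sufficiently small $s>0$ there is a sequence of automorphisms $A_\nu$ of $\C^n$ that converges uniformly to the identity on a neighborhood of $L$ and satisfies
$$A_\nu(p_j+p)\to q_j+sp\quad\text{uniformly for }|p|\leq8,\qquad j=1,\ldots,M.$$
\end{lemma}

\begin{proof}
Write $q_j=(x_j,x_j')$. Choose a closed disc $D$ in the open left half-plane whose interior contains the $x$-projection of $L$. Let $s$ be so small that the discs $D_j=\{|x-x_j|\leq 9s\}$ are disjoint and lie in the right half-plane.

By Runge's theorem there are polynomial maps $(f_\nu,g_\nu):\C\to\C\times\C$ that converge uniformly to $(0,0)$ on $\{|y|\leq1\}$ and to $(\log s,\,x_j)$ on each $\{|y-b_j|\leq8\}$. Likewise there are polynomial maps $(h_\nu,k_\nu):\C\to\C\times\C^{n-1}$ that converge uniformly to $(0,0)$ on $D$ and to $(\log s,\ x_j'-sb_je_1)$ on each $D_j$. Let $A_\nu$ be the automorphism
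$$(x,x')\mapsto\bigl(e^{f_\nu(y)}x+g_\nu(y),\ x'\bigr)$$
followed by the automorphism
$$(x,x')\mapsto\bigl(x,\ e^{h_\nu(x)}x'+k_\nu(x)\bigr).$$
Near $L$ both automorphisms tend to the identity. For $p=(x,x')$ with $|p|\leq8$, the image of $p_j+p$ under the first tends to $(x_j+sx,\ b_je_1+x')$. The first coordinate of this point lies in the interior of $D_j$, so $A_\nu(p_j+p)$ tends to $(x_j+sx,\ x_j'+sx')$, uniformly in $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mass}]
By \eqref{change}, and because $\vep$ is arbitrary, we are free to make a complex affine change of coordinates. Some point of $U$ is strictly separated from $L$ by a real hyperplane. We may thus assume that $L\subset B\cap\{\Re x<0\}$ and that $U$ contains a ball $U_0\subset\{\Re x>0\}$.

There is a constant $c>0$, depending only on $U_0$, such that for every small $\rho>0$ the ball $U_0$ contains $M\geq c\rho^{-2n}$ disjoint balls $B(q_1,\rho),\ldots,B(q_M,\rho)$ whose centers have distinct first coordinates. Fix such a $\rho$. Let $\psi$ be the map given by Lemma~\ref{compare} for this $M$. Apply Lemma~\ref{move} with $8s\leq\rho$, let $A=A_\nu$ with $\nu$ large, and set
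$$\varphi=\psi\circ A^{-1}.$$
By the Cauchy estimates, we may choose $\nu$ so that the following hold. The map $A^{-1}$ takes $L$ into $B$, and on $L$ its derivative and the inverse of its derivative have norm at most $2$. The map $A$ takes each $B_j$ into $B(q_j,8s)$, and on $B_j$ it satisfies $\|dA\|\leq2s$ and $\|(dA)^{-1}\|\leq2/s$.

Let $T$ be a closed positive $(1,1)$-current on $\C^n$, and set $S=\varphi^*T$, so that $\psi^*T=A^*S$. Using in turn \eqref{change}, Lemma~\ref{compare}, \eqref{change} again, and \eqref{Lelong}, we obtain for each $j$ that
\begin{align*}
\|S\|(L)&\leq C\,\|\psi^*T\|(B)\leq C\,\|\psi^*T\|(B_j)\\
&\leq C\,s^{2-2n}\,\|S\|\bigl(B(q_j,8s)\bigr)\leq C\,\rho^{2-2n}\,\|S\|\bigl(B(q_j,\rho)\bigr).
\end{align*}
The balls $B(q_j,\rho)$ are disjoint subsets of $U$. Summing over $j$ and dividing by $M$ therefore gives
$$\|S\|(L)\leq\frac Cc\,\rho^2\,\|S\|(U).$$
Since $C$ and $c$ do not depend on $\rho$, it suffices to have chosen $\rho$ with $C\rho^2\leq c\vep$.
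\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-currents}]
For each positive integer $j$ let $L_j=\overline{B(0,j)}$ and $U_j=B(0,j+1)$. Arrange the triples $(k,j,i)$ of positive integers in a sequence whose $\ell$th term has $k\leq\ell$. We choose injective holomorphic maps $\varphi_\ell:\C^n\to\C^n$ inductively.

Suppose that $\varphi_1,\ldots,\varphi_{\ell-1}$ have been chosen, and let $(k,j,i)$ be the $\ell$th triple. Set $L=\varphi_{k,\ell}(L_j)$ and $U=\varphi_{k,\ell}(U_j)$. Then $U$ is an open neighborhood of $L$. It contains a point farther from the origin than every point of $L$, so it is not contained in the convex hull of $L$. The derivative of $\varphi_{k,\ell}$ and its inverse are bounded on $\overline{U_j}$. Hence by \eqref{change} and Proposition~\ref{mass}, applied with a sufficiently small $\vep$, we can choose $\varphi_\ell$ so that
\begin{equation}\label{final}
\|\varphi_{k,\ell+1}^*T\|(L_j)\leq\frac1i\,\|\varphi_{k,\ell+1}^*T\|(U_j)
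\end{equation}
for every closed positive $(1,1)$-current $T$ on $\C^n$.

Let $X$ be the resulting long $\C^n$. Let $T$ be a closed positive $(1,1)$-current on $X$, and let $T_k$ be its restriction to $X_k$. Then $T_k=\varphi_{k,\ell+1}^*T_{\ell+1}$ for $\ell\geq k$. Thus \eqref{final} gives
$$\|T_k\|(L_j)\leq\frac1i\,\|T_k\|(U_j)$$
for all $k$, $j$, and $i$. The mass $\|T_k\|(U_j)$ is finite, so letting $i\to\infty$ shows that $\|T_k\|(L_j)=0$. Since the sets $L_j$ exhaust $X_k$, and the sets $X_k$ exhaust $X$, we conclude that $T=0$.
\end{proof}

\end{document}
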